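\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ba}{\bar{\mathfrak{a}}}
\newcommand{\bA}{\bar{A}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathrm{R}\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\flatdim}{\operatorname{fl\,dim}}

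\begin{document}

\title[Local (co)homology, one element at a time]{Homological dimensions of local (co)homology, one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Subject Classification} 2020: 13D05, 13D45, 13B35, 16E45.}

\begin{abstract}
Over a commutative noetherian ring, the torsion submodule of an injective module at an ideal is injective, and the adic completion of a flat module is flat. Shaul deduced from these facts that over a commutative noetherian DG-ring, local cohomology cannot raise injective dimension and derived completion cannot raise flat dimension. We give a short direct proof of his two inequalities that uses neither fact. After a reduction to a principal ideal $(x)$, both follow from the stabilization of the kernels of the powers of $x$ on a finitely generated module. The proof requires the cohomology to be bounded on one side only.
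\end{abstract}

\maketitle

\section{Introduction}

\subsection{Torsion and injectivity}

For an ideal $\fa$ in a commutative ring, write $\Gamma_{\fa}(M)$ for the set of elements of a module $M$ that are killed by a power of $\fa$. The following theorem is classical. It can be read off from the classification of injective modules in \cite{Ma}.

\begin{thmx}\label{thm:A}
If $J$ is an injective module over a commutative noetherian ring, then so is $\Gamma_{\fa}(J)$, for every ideal $\fa$.
\end{thmx}

Now let $A$ be a commutative non-positive DG-ring, and put $\bA:=\HH^0(A)$. One calls $A$ noetherian when $\bA$ is a noetherian ring and every $\HH^i(A)$ is a finitely generated $\bA$-module. In \cite{Sh1}, Shaul attached to an ideal $\ba\subseteq\bA$ a local cohomology functor $\RG_{\ba}$ on the derived category $\D(A)$. For DG-modules with bounded cohomology, he proved the following analogue of Theorem \ref{thm:A} in \cite[Theorem 1.2]{Sh2}.

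\begin{thm}\label{thm:introInj}
Let $A$ be a commutative noetherian DG-ring and $\ba$ an ideal of $\bA$. Every $M\in\D^+(A)$ satisfies
\[
\injdim_A\left(\RG_{\ba}(M)\right)\le\injdim_A(M).
\]
\end{thm}

Our proof appears as Theorem \ref{thm:inj}.

\subsection{Completion and flatness}

The counterpart of $\Gamma_{\fa}$ is the completion $\Lambda_{\fa}(M)=\varprojlim M/\fa^nM$, and the counterpart of Theorem \ref{thm:A} is much more recent.

\begin{thmx}\label{thm:B}
If $F$ is a flat module over a commutative noetherian ring, then so is $\Lambda_{\fa}(F)$, for every ideal $\fa$.
\end{thmx}

Enochs \cite{En} obtained this for rings of finite Krull dimension, and de Jong \cite[Tag 0AGW]{SP} in general; see \cite{Ye1} for another proof. The DG version concerns the derived completion functor $\LL_{\ba}$ of \cite{Sh1}. For bounded cohomology it is \cite[Theorem 1.4]{Sh2}.

\begin{thm}\label{thm:introFlat}
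Let $A$ be a commutative noetherian DG-ring and $\ba$ an ideal of $\bA$. Every $M\in\D^-(A)$ satisfies
\[
\flatdim_A\left(\LL_{\ba}(M)\right)\le\flatdim_A(M).
\]
\end{thm}

Our proof appears as Theorem \ref{thm:flat}.

\subsection{The method and earlier work}

The proofs in \cite{Sh2} transport the problem to the ring $\bA$. They show, $\bA$-linearly, that $\RG_{\ba}$ commutes with $\RHom_A(\bA,-)$ and that $\LL_{\ba}$ commutes with $\bA\otimes^{\mathrm{L}}_A-$. This takes tensor-evaluation isomorphisms, the lemma on way-out functors, and a DG-algebra resolution of $\bA$. Theorems \ref{thm:A} and \ref{thm:B} then supply the actual bounds. Over an ordinary ring, the flat inequality can also be derived from a lemma of Christensen, Iyengar and Marley \cite[Lemma 2.1]{CIM}, which extends work of Simon \cite{Si}. That route combines noetherian induction, a Nakayama lemma for complete modules, and Greenlees--May duality.

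None of these tools is needed here. We treat one generator $x$ of $\ba$ at a time. Above the injective dimension of $M$ the functors $\Ext^j_A(-,M)$ vanish on $\bA$-modules, so the last nonzero one is right exact. The kernels of the powers of $x$ on a finitely generated module $N$ stabilize, and right exactness makes the images of these powers on $\Ext^j_A(N,M)$ stabilize too. This kills the only group that could raise the dimension. The flat case is the same argument with the arrows reversed. Apart from the standard formulas for $\RG_{\ba}$ and $\LL_{\ba}$, we use only basic homological algebra, including Baer's criterion.

The ingredients have well-known antecedents. Stabilization of annihilators is how Hartshorne shows that an injective module surjects onto its localization at an element \cite[Lemma III.3.3]{Ha}. That bounded $x$-torsion forces the first local homology to vanish goes back at least to Greenlees and May \cite[Section 1]{GM}. Testing the dimensions of a DG-module on $\bA$-modules is an idea taken from \cite{Sh2}, and Lemmas \ref{lem:sums}, \ref{lem:baer} and \ref{lem:colim} are standard facts whose proofs we include. Our contribution is to apply the stabilization argument directly to the last Ext or Tor functor of a DG-module.

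\section{Preliminaries}

\subsection{DG-rings and DG-modules}

Throughout, $A=\bigoplus_{i\le0}A^i$ is a commutative DG-ring with differential of degree $+1$. It is assumed noetherian except in Remarks \ref{rem:inj} and \ref{rem:flat}. The subcategories $\D^+(A)$ and $\D^-(A)$ of $\D(A)$ consist of the DG-modules whose cohomology is bounded below and above, respectively. Since $A$ is non-positive, the usual truncations of a DG-module are DG-modules. We view $\bA$-modules as DG-modules in degree $0$, and write
\[
\Ext^i_A(N,M):=\HH^i\left(\RHom_A(N,M)\right),\qquad
\Tor_i^A(N,M):=\HH^{-i}\left(N\otimes^{\mathrm{L}}_AM\right).
\]
These functors are $A^0$-linear in each variable. For $x\in A^0$ and an $A^0$-module $E$, the kernel of $x$ on $E$ is denoted by $E[x]$. The symbols $\bigoplus E$ and $\prod E$ denote the sum and the product of copies of $E$ indexed by $i\ge0$, and $\delta_ie$ is the element $e$ placed in the $i$-th summand.

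\subsection{Local (co)homology and the telescope complex}

Fix $x\in A^0$. For an $A^0$-module or a DG-module $E$, define maps
\begin{align*}
\partial&:\textstyle\bigoplus E\to\bigoplus E, &
&\partial(\delta_0e)=\delta_0e,\quad \partial(\delta_{i+1}e)=\delta_ie-\delta_{i+1}xe,\\
\partial^*&:\textstyle\prod E\to\prod E, &
&\partial^*(e_0,e_1,e_2,\dots)=(e_0,\ e_0-xe_1,\ e_1-xe_2,\ \dots).
\end{align*}
The telescope complex $\Tel(x)$ of \cite[Section 5]{PSY} is $\partial:\bigoplus A^0\to\bigoplus A^0$, placed in degrees $0$ and $1$.

Let $x_1,\dots,x_r\in A^0$ lift generators of $\ba$, and set $T=\Tel(x_1)\otimes_{A^0}\dots\otimes_{A^0}\Tel(x_r)$. All that we need to know about local cohomology and derived completion is their description
\[
\RG_{\ba}(M)\cong T\otimes_{A^0}M,\qquad \LL_{\ba}(M)\cong\Hom_{A^0}(T,M)
\]
from \cite[Proposition 2.4 and Theorem 2.13]{Sh1}. It holds for any finitely generated ideal, with no noetherian hypothesis.

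Write $\RG_x=\Tel(x)\otimes_{A^0}-$ and $\LL_x=\Hom_{A^0}(\Tel(x),-)$. Associativity of the tensor product and Hom-tensor adjunction give
\begin{equation}\label{eqn:compose}
\RG_{\ba}\cong\RG_{x_1}\circ\dots\circ\RG_{x_r},\qquad
\LL_{\ba}\cong\LL_{x_1}\circ\dots\circ\LL_{x_r}.
\end{equation}
Because $\Tel(x)$ has two terms, there are distinguished triangles
\begin{gather}
\textstyle\RG_x(M)\to\bigoplus M\xrightarrow{\ \partial\ }\bigoplus M\to\RG_x(M)[1],\label{eqn:triG}\\
\textstyle\prod M\xrightarrow{\ \partial^*\ }\prod M\to\LL_x(M)\to\left(\prod M\right)[1].\label{eqn:triL}
\end{gather}
In particular, $\RG_x$ preserves $\D^+(A)$ and $\LL_x$ preserves $\D^-(A)$.

\subsection{Homological dimensions}\label{sec:dim}

We use the definitions of \cite{AF,Sh2}. For an integer $n$, the inequality $\injdim_A(M)\le n$ means that $\Ext^i_A(N,M)=0$ whenever $N$ has bounded cohomology and $i>n-\inf N$. Here $\inf N$ is the lowest degree in which $N$ has cohomology. The inequality $\flatdim_A(M)\le n$ means the same with $\Tor_i^A(N,M)$ in place of $\Ext^i_A(N,M)$. Each dimension is the infimum of such $n$.

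It is enough to check these conditions when $N$ is an $\bA$-module and $i>n$. Indeed, truncation exhibits a bounded $N$ as a finite iterated extension of the objects $\HH^m(N)[-m]$ with $m\ge\inf N$, and the shift $[-m]$ replaces the index $i$ by $i+m$ in both Ext and Tor.

\subsection{Sums and products}

\begin{lem}\label{lem:sums}
Let $N$ be a finitely generated $\bA$-module and let $j\in\Z$.
\begin{enumerate}
\item For $M\in\D^+(A)$, the canonical map $\bigoplus\Ext^j_A(N,M)\to\Ext^j_A(N,\bigoplus M)$ is bijective.
\item For $M\in\D^-(A)$, the canonical map $\Tor_j^A(N,\prod M)\to\prod\Tor_j^A(N,M)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
There is a semi-free resolution $P\to N$ whose basis lies in degrees $\le0$ and is finite in each degree (cf.\ \cite[Section 11.4]{Ye2}). To construct it, start with $P_0=0$. Suppose that $P_s$ is semi-free with a finite basis and that the cone $C_s$ of $P_s\to N$ has no cohomology above degree $-s$. As $A$ is noetherian, $\HH^{-s}(C_s)$ is finitely generated. Form $P_{s+1}$ by adjoining finitely many basis elements of degree $-s$ that kill its generators, and let $P=\bigcup P_s$.

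In case (1), truncate $M$ so that $M^i=0$ for $i\ll0$. With $b$ running over the basis of $P$, the product $\Hom_A(P,M)^d=\prod_bM^{d+\deg b}$ has only finitely many nonzero factors. Hence $\Hom_A(P,\bigoplus M)=\bigoplus\Hom_A(P,M)$.

In case (2), truncate $M$ so that $M^i=0$ for $i\gg0$. The sum $(P\otimes_AM)^d=\bigoplus_bM^{d-\deg b}$ has only finitely many nonzero terms, so $P\otimes_A\prod M=\prod(P\otimes_AM)$. In both cases, now take cohomology.
\end{proof}

By $A^0$-linearity, these bijections are compatible with $\partial$ and $\partial^*$, respectively.

\section{Local cohomology and injective dimension}

We first note that finitely generated modules suffice to test injective dimension.

\begin{lem}\label{lem:baer}
Let $X\in\D(A)$. If $\Ext^i_A(N,X)=0$ for all $i>n$ and all finitely generated $\bA$-modules $N$, then $\injdim_A(X)\le n$.
\end{lem}

\begin{proof}
Let $J$ be a K-injective resolution of $\RHom_A(\bA,X)$ consisting of injective $\bA$-modules. By adjunction, $\Ext^i_A(N,X)=\HH^i(\Hom_{\bA}(N,J))$ for every $\bA$-module $N$. Taking $N=\bA$ shows that $J^n\to J^{n+1}\to\cdots$ is an injective resolution of a module $Z$. Thus $\Ext^i_A(N,X)=\Ext^{i-n}_{\bA}(N,Z)$ for all $N$ and all $i>n$. By hypothesis and Baer's criterion, $Z$ is injective. So all these groups vanish, and Section \ref{sec:dim} applies.
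\end{proof}

\begin{thm}\label{thm:inj}
For every ideal $\ba\subseteq\bA$ and every $M\in\D^+(A)$,
\[
\injdim_A\left(\RG_{\ba}(M)\right)\le\injdim_A(M).
\]
\end{thm}

\begin{proof}
By \eqref{eqn:compose} it suffices to treat $\RG_x$. Suppose that $\injdim_A(M)\le n$. Let $j\ge n$, let $N$ be a finitely generated $\bA$-module, and put $E=\Ext^j_A(N,M)$. The functor $\Ext^{j+1}_A(-,M)$ vanishes on $\bA$-modules, so \eqref{eqn:triG} and Lemma \ref{lem:sums}(1) give an exact sequence
\[
\textstyle\bigoplus E\xrightarrow{\ \partial\ }\bigoplus E\to\Ext^{j+1}_A(N,\RG_x(M))\to0.
\]
By Lemma \ref{lem:baer}, we need only show that $\partial$ is surjective.

The same vanishing makes $\Ext^j_A(-,M)$ right exact on $\bA$-modules. It therefore turns $0\to N[x^m]\to N\xrightarrow{x^m}N$ into an exact sequence
\[
E\xrightarrow{\ x^m\ }E\to\Ext^j_A(N[x^m],M)\to0.
\]
Since $N$ is noetherian, there is a $k$ such that $N[x^m]=N[x^k]$ for all $m\ge k$. Hence $x^mE=x^kE$ for all $m\ge k$.

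Modulo the image of $\partial$ we have $\delta_0e\equiv0$ and $\delta_ie\equiv\delta_{i+1}xe$. Given $i\ge0$ and $e\in E$, choose $e'\in E$ with $x^ke=x^{i+k}e'$. Then
\[
\delta_ie\equiv\delta_{i+k}x^ke=\delta_{i+k}x^{i+k}e'\equiv\delta_0e'\equiv0.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:inj}
It is not enough to assume that $\bA$ is noetherian. Let $p$ be a prime, and let $A$ have zero differential, with $A^0=\Z$, $A^{-1}=\Z[1/p]/\Z$, and no other components. The DG-module $M=\Hom_{\Z}(A,\Q/\Z)$ has injective dimension $0$, and $\HH^1(M)=\Z_p$. By \eqref{eqn:triG},
\[
\Ext^2_A(A,\RG_p(M))=\HH^2(\RG_p(M))\cong\Q_p/\Z_p\ne0.
\]
Since $\inf A=-1$, this forces $\injdim_A(\RG_p(M))>0$.
\end{rem}

\section{Derived completion and flat dimension}

This section mirrors the previous one.

\begin{lem}\label{lem:colim}
Let $X\in\D(A)$. If $\Tor_i^A(N,X)=0$ for all $i>n$ and all finitely generated $\bA$-modules $N$, then $\flatdim_A(X)\le n$.
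\end{lem}

\begin{proof}
Computing with a K-flat resolution of $X$, we see that $\Tor_i^A(-,X)$ commutes with directed unions of $\bA$-modules. So it vanishes on all $\bA$-modules for $i>n$, and Section \ref{sec:dim} applies.
\end{proof}

\begin{thm}\label{thm:flat}
For every ideal $\ba\subseteq\bA$ and every $M\in\D^-(A)$,
\[
\flatdim_A\left(\LL_{\ba}(M)\right)\le\flatdim_A(M).
\]
\end{thm}

\begin{proof}
By \eqref{eqn:compose} it suffices to treat $\LL_x$. Suppose that $\flatdim_A(M)\le n$. Let $j\ge n$, let $N$ be a finitely generated $\bA$-module, and put $E=\Tor_j^A(N,M)$. The functor $\Tor_{j+1}^A(-,M)$ vanishes on $\bA$-modules, so \eqref{eqn:triL} and Lemma \ref{lem:sums}(2) give an exact sequence
\[
\textstyle 0\to\Tor_{j+1}^A(N,\LL_x(M))\to\prod E\xrightarrow{\ \partial^*\ }\prod E.
\]
By Lemma \ref{lem:colim}, we need only show that $\partial^*$ is injective.

The same vanishing makes $\Tor_j^A(-,M)$ left exact on $\bA$-modules, so the sequence
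\[
0\to\Tor_j^A(N[x^m],M)\to E\xrightarrow{\ x^m\ }E
\]
is exact. Choose $k$ such that $N[x^m]=N[x^k]$ for all $m\ge k$. Then $E[x^m]=E[x^k]$ for all $m\ge k$.

An element $(e_i)$ of $\ker\partial^*$ satisfies $e_0=0$ and $e_i=xe_{i+1}$. Thus $x^{i+k}e_{i+k}=e_0=0$. It follows that $e_{i+k}\in E[x^k]$, and so $e_i=x^ke_{i+k}=0$ for every $i$.
\end{proof}

\begin{rem}\label{rem:flat}
The DG-ring of Remark \ref{rem:inj} shows that here, too, a noetherian $\bA$ is not enough. The sequence $(p^{-i})_{i\ge0}$ is a nonzero element of the kernel of $\partial^*$ on $\prod\HH^{-1}(A)$. Hence $\Tor_2^A(A,\LL_p(A))\ne0$, and $\flatdim_A(\LL_p(A))>0=\flatdim_A(A)$.
\end{rem}

We close with the flatness of the derived completion of $A$ itself. In \cite[Corollary 4.6]{Sh2} this is deduced for $A$ with bounded cohomology; for a spectral analogue see \cite[Section 7.3]{Lu}. Since $A$ always belongs to $\D^-(A)$, we need no such restriction.

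\begin{cor}
If $A$ is a commutative noetherian DG-ring and $\ba$ is a proper ideal of $\bA$, then $\flatdim_A(\LL_{\ba}(A))=0$.
\end{cor}

\begin{proof}
Theorem \ref{thm:flat} gives the upper bound. For the lower bound, let $N=\bA/\ba$, let $x$ be one of $x_1,\dots,x_r$, and let $M\in\D^-(A)$. For every $j$, the element $x$ kills $E=\Tor_j^A(N,M)$, so $\partial^*$ is injective on $\prod E$ with cokernel $E$. By \eqref{eqn:triL} and Lemma \ref{lem:sums}(2), $\Tor_j^A(N,\LL_x(M))\cong\Tor_j^A(N,M)$. Applying this $r$ times gives $\Tor_0^A(N,\LL_{\ba}(A))\cong N\ne0$.
\end{proof}

\end{document}
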